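\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\ld{\lambda}
\newcommand\ta{\theta}
\newcommand\af{\alpha}
\newcommand\bt{\beta}
\newcommand\kp{\kappa}
\newcommand\vep{\varepsilon}
\newcommand\pl{\partial}
\newcommand\dd{\mathrm{d}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\LO{\mathrm{LO}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title[Bernstein Theorems beyond the Lawson--Osserman Cone]{Bernstein Theorems for Calibrated Graphs\\ beyond the Lawson--Osserman Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C38, Secondary 53A10, 49Q05, 35J60}

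\begin{abstract}
We study entire coassociative graphs in $\BR^7$ whose singular values lie in the same component as those of the Lawson--Osserman cone. If all products $\ld_i\ld_j$ are at most $5$, a Lipschitz graph of this kind is affine or is the Lawson--Osserman cone, so the constant is optimal. For smooth graphs the cone is not an obstruction, and the Bernstein theorem holds with a constant strictly larger than $5$. We also prove a Bernstein theorem for Cayley graphs on the corresponding component, which answers a question of Lien and Tsai.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein problem asks when a map $f:\BR^n\to\BR^m$ with minimal graph has to be affine. In higher codimension the basic obstruction is the cone of Lawson and Osserman \cite{LO77}, the graph of
\begin{align} \label{LOmap}
f_{\LO}(\bx) = \frac{\sqrt5}{2|\bx|}\,\big(x_0^2+x_1^2-x_2^2-x_3^2,\ 2x_1x_2+2x_0x_3,\ 2x_1x_3-2x_0x_2\big)~.
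\end{align}
Its singular values are $(\sqrt5,\sqrt5,\frac{\sqrt5}{2})$, and its slope $\prod_i(1+\ld_i^2)^{1/2}$ equals $9$. Some of the known results are the following.
\begin{itemize}
\item For $n=3$, a bounded gradient forces flatness (Barbosa \cite{B79}, Fischer-Colbrie \cite{FC80}).
\item Wang \cite{Wang03} proved flatness when the gradient is bounded and $\ld_i\ld_j\le 1-\vep$ for $i\ne j$. For $n\le7$, Ding, Jost and Xin \cite{DJX} allow $\ld_i\ld_j\le\sqrt2-\vep$.
\item Jost, Xin and Yang \cite{JXY18} proved flatness when the slope is at most $3$.
\item Ding and Yuan \cite{DY06} found smooth entire minimal graphs over $\BR^4$ that are asymptotic to \eqref{LOmap}. Hence no Bernstein theorem for minimal graphs can cover the behavior of \eqref{LOmap} at infinity.
\item Bhattacharya, Orriols and Skorobogatova \cite{BOS26} recently constructed a non-flat Lipschitz special Lagrangian graph over $\BR^5$.
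\end{itemize}

Lien and Tsai \cite{LT25} took up the problem for coassociative graphs in $\BR^4\oplus\BR^3$ and Cayley graphs in $\BR^4\oplus\BR^4$. In both cases the singular values carry signs, and the angles $\ta_i=\arctan\ld_i$ add up to $0$ or, after an overall change of sign, to $\pi$. We call these the \emph{inner} and the \emph{outer} component. The Lawson--Osserman cone is coassociative in suitable orthonormal coordinates \cite{HL82}, and it is outer. Lien and Tsai proved Bernstein theorems on the inner components. For outer coassociative graphs they proved flatness when $\ld_i\ld_j\le\tau-\vep$, where $\tau$ is an algebraic number between $4$ and $\frac92$. They left the outer Cayley component open.

\subsection{The Main Results}

A coassociative graph is outer exactly when its ordinary singular values satisfy $\ld_i\ld_j>1$ for all $i\neq j$. The first theorem identifies the threshold at which flatness fails for Lipschitz graphs, and classifies the solutions at the threshold.

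\begin{thma}
Let $f:\BR^4\to\BR^3$ be a Lipschitz map with coassociative graph. Suppose that, almost everywhere,
\[ 1<\ld_i\ld_j\le 5\qquad\text{for all } i\ne j~. \]
Then either $f$ is affine, or $f(\bx)=f_{\LO}(O(\bx-\bx_0))+\by_0$ for some $O\in\mathrm{O}(4)$, $\bx_0\in\BR^4$ and $\by_0\in\BR^3$.
\end{thma}

The hypothesis allows Lipschitz constants up to $\sqrt{15}$. It also holds for every outer coassociative graph of slope at most $9$.

One might expect the Bernstein theorem to stop at this threshold. For smooth graphs it does not.

\begin{thmb}
There is an $\vep_0>0$ with the following property. Let $f:\BR^4\to\BR^3$ be a smooth map with coassociative graph. If
\[ 1<\ld_i\ld_j\le 5+\vep_0\qquad\text{for all } i\ne j \]
outside a compact set, then $f$ is affine.
\end{thmb}

The region in Theorem B contains the singular values of \eqref{LOmap} in its interior. By \cite{DY06}, the statement is false if ``coassociative'' is replaced by ``minimal''. Indeed, \emph{no} smooth entire coassociative graph with bounded gradient is asymptotic to the Lawson--Osserman cone (Proposition \ref{prop_degree}). So this cone does not show that a gradient bound is insufficient in the smooth coassociative problem.

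The third theorem answers the question at the end of \cite[Section 7]{LT25}.

\begin{thmc}
Let $f:\BR^4\to\BR^4$ be a Lipschitz map whose graph is Cayley and outer, with $\ta_0+\ta_1+\ta_2+\ta_3=\pi$. Suppose that for some $\vep>0$, almost everywhere,
\[ \frac\pi3+\vep\le\ta_i+\ta_j\le\frac{2\pi}3-\vep\qquad\text{for all } i\ne j~. \]
Then $f$ is affine.
\end{thmc}

This is not a small neighborhood of $(1,1,1,1)$. As $\vep\to0$, the angles may approach $(\frac\pi2,\frac\pi6,\frac\pi6,\frac\pi6)$, so the allowed gradients become arbitrarily large.

We do not decide whether a gradient bound alone makes a smooth entire coassociative or Cayley graph flat. Nothing new is proved on the inner components, and $\vep_0$ comes from a compactness argument.

As in \cite{Wang03,LT25}, the proofs apply the maximum principle to a tangent cone at infinity. Those papers use the slope as the test function. Functions of the Jordan angles, including non-smooth ones, also appear in \cite{JXY18,DJX}. Here we use the largest of the numbers $\log(\ld_i\ld_j-1)$. At its critical points, its Laplacian is a quadratic form in the second fundamental form. This form is positive up to the value $\ld_i\ld_j=5$, where it degenerates exactly along the second fundamental form of \eqref{LOmap}. The step past the threshold is topological: the kernel of $\dd f$ defines a map to $S^3$, and for \eqref{LOmap} this map has degree one.

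Section \ref{sec_prelim} collects the linear algebra and the facts on tangent cones that we need. Section \ref{sec_Lap} computes the Laplacian of functions of the angles. Theorems A and B are proved in Section \ref{sec_coass}, and Theorem C in Section \ref{sec_Cayley}.

\section{Singular Values, Second Fundamental Form and Tangent Cones} \label{sec_prelim}

\subsection{Adapted Frames}
We use the forms $\varphi$, $\psi$ and $\Phi$ of \cite{LT25}. Fix a point of an outer coassociative or Cayley graph. By \cite[Lemmas 3.1 and 4.1]{LT25}, a change of coordinates in $G_2$ or $\mathrm{Spin}(7)$ preserving the splitting makes $\dd f$ diagonal at that point, with $\sum_a\ta_a=\pi$. The index $a$ runs over $1,2,3$ in the coassociative case and over $0,1,2,3$ in the Cayley case. Put
\[ e_a=\cos\ta_a\,\pl_{x^a}+\sin\ta_a\,\pl_{y^a}~,\qquad \nu_a=-\sin\ta_a\,\pl_{x^a}+\cos\ta_a\,\pl_{y^a}~. \]
In the coassociative case add the vector $e_0=-\pl_{x^0}$. In the Cayley case change the signs of both $e_0$ and $\nu_0$.

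Let $h_{aik}=\ip{D_{e_i}e_k}{\nu_a}$. Write $h_{ai}$ for the one-form with components $h_{aik}$, and set
\[ S_{ab}=h_{ab}+h_{ba}~,\qquad A_{ab}=h_{ab}-h_{ba}~. \]
In the coassociative case, \cite[Corollary 3.3 and Lemma 5.1]{LT25} give
\begin{align} \label{rel_coass}
h_{11}+h_{22}+h_{33}=0~,\qquad h_{10}=A_{32}~,\qquad h_{20}=A_{13}~,\qquad h_{30}=A_{21}~.
\end{align}
In the Cayley case put $z^a=x^a+\sqrt{-1}\,y^a$. Then $\Phi=\operatorname{Re}\dd z^{0123}+\frac12(\sum_a\dd x^a\wedge\dd y^a)^2$. Our frame is the image of the coordinate frame under a diagonal element of $\mathrm{SU}(4)$, so it is a $\mathrm{Spin}(7)$-basis. By \cite[Lemma 5.3]{LT25},
\begin{align} \label{rel_Cayley}
\sum_a h_{aa}=0~,\qquad A_{01}=A_{23}~,\qquad A_{02}=A_{31}~,\qquad A_{03}=A_{12}~.
\end{align}

\subsection{Tangent Cones} \label{sec_cones}
On an outer graph the calibration equals minus the volume form of the graphical orientation. An outer Lipschitz graph is therefore area-minimizing. We use three standard facts about Lipschitz maps on $\BR^4$ with calibrated graphs.
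\begin{enumerate}
\item[(i)] A uniformly Lipschitz sequence with $f_j(0)=0$ has a subsequence converging locally uniformly to a map with calibrated graph. The convergence is smooth near every point where the limit is smooth.
\item[(ii)] Blow-ups and blow-downs are homogeneous of degree one. If a blow-up at $\bx_0$ is linear, then $f$ is smooth near $\bx_0$. If a blow-down is linear, then $f$ is affine. If a blow-up at $\bx_0$ and a blow-down have the same density, then the graph is a cone with vertex over $\bx_0$.
\item[(iii)] A homogeneous solution is real analytic on $\BR^4\setminus\{0\}$.
\end{enumerate}
The first two follow from the monotonicity formula and Allard's theorem \cite{A72,S83}. The third follows by dimension reduction from the three-dimensional result of \cite{B79,FC80}; see also \cite{Dim23}.

The hypotheses of Theorems A--C confine the singular values to compact sets. By (i) and (iii), they hold at every nonzero point of any blow-up or blow-down. In Theorem B this is needed, and asserted, only for blow-downs.

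\section{The Laplacian of Functions of the Angles} \label{sec_Lap}

Consider a smooth minimal graph in $\BR^4\oplus\BR^m$, $m\in\{3,4\}$, whose $m$ angles lie in $(0,\frac\pi2)$. Let $\chi_0$ and $\chi$ be smooth functions on $(0,\frac\pi2)$ with $\chi'$ nowhere zero. For a fixed integer $r\ge0$, define
\begin{align} \label{F_general}
F=\sum_a\chi_0(\ta_a)+\max_{|I|=r}\ \sum_{a\in I}\chi(\ta_a)~.
\end{align}
Fix a point $p$ and a maximizing set $I$ at $p$. Denote by $F_a$ and $F_{aa}$ the first and second derivatives in $\ta_a$, taken with $I$ held fixed. Put
\[ \kp_{ab}=\tfrac12(F_a-F_b)\cot(\ta_a-\ta_b)~. \]
If $\ta_a=\ta_b$ and $a,b$ are both in $I$ or both outside $I$, this means its limit $\frac12F_{aa}$. If $\ta_a=\ta_b$ and exactly one of $a,b$ is in $I$, we call the pair a \emph{tie} and set $\kp_{ab}=+\infty$. Note that $\kp_{ab}\to+\infty$ as a tie is approached. Define
\begin{align} \label{Q_general}
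\begin{split}
Q(h)&=\sum_aF_{aa}|h_{aa}|^2+\sum_{a<b}\Big(\kp_{ab}|S_{ab}|^2+\tfrac12(F_a+F_b)\cot(\ta_a+\ta_b)\,|A_{ab}|^2\Big)\\
&\quad+\sum_aF_a\cot\ta_a\,|h_{a0}|^2~,
\end{split}
\end{align}
where the last sum is present only when $m=3$.

\begin{lem} \label{lem_Lap}
Let $\phi$ be smooth, with $\phi\ge F$ near $p$ and $\phi(p)=F(p)$. Then, at $p$, we have $\dd\phi=\sum_aF_ah_{aa}$, and $S_{ab}=0$ for every tie. Moreover,
\[ \Delta\phi\ge Q(h)~, \]
where the terms $\kp_{ab}|S_{ab}|^2$ belonging to ties are omitted. If there is no tie, then $F$ is smooth near $p$ and $\Delta F=Q(h)$.
\end{lem}

The treatment of ties below is the usual one for extreme eigenvalues; compare \cite[Lemma 5]{BCD17}.

\begin{proof}
Let $\eta_a=\sin\ta_a\,e_a+\cos\ta_a\,\nu_a$ at $p$, regarded as constant vectors. They form an orthonormal basis of $\{0\}\times\BR^m$. The matrix $N_{ab}=\ip{\eta_a^\perp}{\eta_b^\perp}$ has eigenvalues $\cos^2\ta_a$ and is diagonal at $p$.

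For a constant vector $\eta$, one has $\nabla^\perp_{e_k}\eta^\perp=-h(e_k,\eta^T)$. The Codazzi equation and minimality give $\Delta^\perp\eta^\perp=-\sum_{i,k}\ip{h(e_i,e_k)}{\eta}\,h(e_i,e_k)$. Hence, at $p$,
\begin{align*}
\dd N_{ab}&=-\tfrac12\big(\sin(\ta_a+\ta_b)\,S_{ab}-\sin(\ta_a-\ta_b)\,A_{ab}\big)~,\\
\Delta N_{aa}&=2\sin^2\ta_a\sum_b|h_{ba}|^2-2\cos^2\ta_a\sum_i|h_{ai}|^2~.
\end{align*}
Suppose first that the angles are distinct. Then
\[ \Delta(\cos^2\ta_a)=\Delta N_{aa}+2\sum_{b\ne a}\frac{|\dd N_{ab}|^2}{N_{aa}-N_{bb}}~, \]
and $N_{aa}-N_{bb}=-\sin(\ta_a+\ta_b)\sin(\ta_a-\ta_b)$. This gives $\dd\ta_a=h_{aa}$ and
\[ \Delta\ta_a=\frac12\sum_{b\ne a}\Big(\cot(\ta_a-\ta_b)|S_{ab}|^2+\cot(\ta_a+\ta_b)|A_{ab}|^2\Big)+\cot\ta_a\,|h_{a0}|^2~, \]
with the last term only for $m=3$. The chain rule now yields $\Delta F=Q(h)$.

In general, let $M=\chi(\arccos\sqrt N)$, a smooth matrix field. At $p$, the quantities $\dd M_{ab}$ and $\Delta M_{aa}$ are universal expressions in $\ta$ and $h$ that are continuous in $\ta$. The same holds for the derivatives of the smooth function $\sum_a\chi_0(\ta_a)$. In particular,
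\[ \dd M_{ab}=\frac{\chi(\ta_a)-\chi(\ta_b)}2\Big(\frac{S_{ab}}{\sin(\ta_a-\ta_b)}-\frac{A_{ab}}{\sin(\ta_a+\ta_b)}\Big)\qquad(a\ne b)~, \]
which equals $\frac12\chi'(\ta_a)S_{ab}$ when $\ta_a=\ta_b$.

Choose covectors $t_{ab}$ at $p$, for $a\in I$ and $b\notin I$. Rotate the basis $\eta_a$ by the exponential of the skew matrix that is linear in normal coordinates and has these derivatives. Call the result $\tilde\eta_a$. By Ky Fan's principle,
\[ \tilde F=\sum_a\chi_0(\ta_a)+\sum_{a\in I}M(\tilde\eta_a,\tilde\eta_a)\le F\le\phi~, \]
with equality at $p$. Therefore $\dd\phi=\sum_aF_ah_{aa}$, and
\[ \Delta\phi\ge\Delta\sum_a\chi_0(\ta_a)+\sum_{a\in I}\Delta M_{a a}+\sum_{a\in I,\,b\notin I}\Big(4\ip{t_{ab}}{\dd M_{ab}}-2(M_{aa}-M_{bb})|t_{ab}|^2\Big)~. \]
Since $t_{ab}$ is arbitrary, $S_{ab}=0$ for every tie. For the remaining pairs take $t_{ab}=\dd M_{ab}/(M_{aa}-M_{bb})$. For distinct angles, the right hand side is then $Q(h)$.

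The general case follows by perturbing $\ta$ with $h$ fixed. Indeed, if $S_{ab}=0$, then $|\dd M_{ab}|^2/(M_{aa}-M_{bb})$ tends to zero as $\ta_a-\ta_b\to0$. Finally, without ties the eigenvalues indexed by $I$ are separated from the others. Then $F$ is smooth, and the same limit gives $\Delta F=Q(h)$.
\end{proof}

We will use Hopf's strong maximum principle in the following form. Suppose that $F$ is locally Lipschitz, and that every smooth $\phi$ touching $F$ from above satisfies $\Delta\phi\ge-C(|\dd\phi|+|\dd\phi|^2)$ at the touching point. Then $F$ is constant near any point where it attains its maximum.

\section{Bernstein Theorems for Coassociative Graphs} \label{sec_coass}

\subsection{The Test Function}
On an outer coassociative graph, write $(u,v,w)=(\ld_1,\ld_2,\ld_3)$ with $w\le u,v$. Then $c=uv$ is the largest of the products $\ld_i\ld_j$. Since $\ta_1+\ta_2+\ta_3=\pi$,
\begin{align} \label{F_coass}
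F:=\log(c-1)=\log\cos\ta_3-\log\cos\ta_1-\log\cos\ta_2~.
\end{align}
This has the form \eqref{F_general}, with $\chi_0=-\log\cos$, $\chi=2\log\cos$ and $I=\{3\}$. We have
\begin{align} \label{basic}
u+v=(c-1)w~,\qquad (c-1)^2w^2=4c+(u-v)^2~.
\end{align}
As $w^2\le c$, it follows that $c\ge3$. If $c\le5$, then also
\begin{align} \label{basic_ineq}
w>1\qquad\text{and}\qquad u+v\le4w~.
\end{align}

Now $(F_a)=(u,v,-w)$ and $(F_{aa})=(1+u^2,\,1+v^2,\,-1-w^2)$. By \eqref{rel_coass}, the form \eqref{Q_general} becomes
\[ Q=\sum_aF_{aa}|h_{aa}|^2+\sum_as_a|h_{a0}|^2+\sum_{a<b}\kp_{ab}|S_{ab}|^2~, \]
where
\begin{gather*}
s_1=\frac{2u-v+w}{2u}~,\qquad s_2=\frac{2v-u+w}{2v}~,\qquad -s_3=\kp_{12}=\frac{c+1}2~,\\
\kp_{13}=\frac{(u+w)(1+uw)}{2(u-w)}~,\qquad \kp_{23}=\frac{(v+w)(1+vw)}{2(v-w)}~.
\end{gather*}

Following \cite[Section 6.2]{LT25}, we split the components of $h$ into four independent groups, so that $Q=Q_0+Q_1+Q_2+Q_3$. In group $l$ we write $q_a=h_{aal}$ and $H=\sum_aF_{aa}q_a^2$. Note that $q_1+q_2+q_3=0$.
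\begin{description}
\item[Group 0] Let $p_1=h_{123}$, $p_2=h_{231}$, $p_3=h_{312}$. Then $(q_a)=(p_3-p_2,\,p_1-p_3,\,p_2-p_1)$, and
\[ Q_0=H+\sum_as_aq_a^2+\sum_{a<b}\kp_{ab}(p_a+p_b)^2~. \]
\item[Groups 1, 2, 3] Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$, and put $\af=h_{i0j}$, $\bt=h_{j0i}$. Then $h_{l00}=\bt-\af$, $h_{lii}=q_i-\bt$ and $h_{ljj}=q_j+\af$. Hence
\begin{align*}
Q_l&=H+s_i\af^2+s_j\bt^2+s_l(\af-\bt)^2\\
&\quad+\kp_{ij}(\af+\bt)^2+\kp_{il}(2q_i-\bt)^2+\kp_{jl}(2q_j+\af)^2~.
\end{align*}
\end{description}

\subsection{The Sharp Inequality}

Call a tensor $h$ satisfying \eqref{rel_coass} \emph{critical} if $\sum_aF_ah_{aa}=0$ and $S_{ab}=0$ for every tie.

\begin{prop} \label{prop_Q}
Suppose that $c\le5$ and that $h\ne0$ is critical. Then $Q(h)\ge0$. Equality holds only if $(u,v,w)=(\sqrt5,\sqrt5,\frac{\sqrt5}2)$ and, for some $\af\ne0$, the nonzero components of $h$ are
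\begin{align} \label{h_LO}
h_{102}=h_{120}=h_{311}=h_{322}=\af~,\qquad h_{201}=h_{210}=-\af~,\qquad h_{300}=-2\af~.
\end{align}
\end{prop}

\begin{proof}
\textit{Step 1: the constraint}. In each group, $\sum_aq_a=0$ and $uq_1+vq_2=wq_3$. Thus
\[ (q_1,q_2,q_3)=t\,(v+w,\ -u-w,\ u-v) \]
for some $t\in\BR$. Put $\Pi=(u+w)(v+w)=c(1+w^2)$. Using \eqref{basic}, one finds
\[ H=2(c+1)\Pi\,t^2=-2(c+1)\,q_1q_2~. \]
By \eqref{basic_ineq}, $2u-v+w\ge3(u-w)\ge0$. Hence $s_1\ge0$, and likewise $s_2\ge0$.

\textit{Step 2: group 0}. By \eqref{basic_ineq}, $(u-v)^2\le4w^2\le\Pi$. Therefore
\[ Q_0\ge\tfrac32(c+1)\Pi\,t^2+\kp_{12}(p_1+p_2)^2~. \]
If this vanishes, then $t=0$, so $p_1=p_2=p_3$, and all three are zero. Thus $Q_0$ is positive definite.

\textit{Step 3: groups 1 and 2}. In group 1 we have $(i,j)=(2,3)$, and
\[ s_3\bt^2+\kp_{12}(2q_2-\bt)^2=2(c+1)(q_2^2-q_2\bt)~. \]
Let $\xi=\bt-2q_3=(\af+\bt)-(2q_3+\af)$. Drop the terms with $s_1$ and $s_2$, and apply the Cauchy--Schwarz inequality to those with $\kp_{13}$ and $\kp_{23}$. This gives
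\[ Q_1\ge2(c+1)\big(\rho\,q_2^2-q_2\xi\big)+\frac{\xi^2}{\kp_{13}^{-1}+\kp_{23}^{-1}}~,\qquad \rho=\frac{3u+2w-v}{u+w}~. \]
If both pairs are ties, then $\xi=0$ and the last term is omitted.

By \eqref{basic_ineq}, $\rho\ge1+3\,\frac{u-w}{u+w}$. Since $uw>1$, we have $\kp_{13}^{-1}\le\frac{u-w}{u+w}$. With $\sigma=v/w\ge1$, we have $vw\ge\sigma$, and hence $\kp_{23}^{-1}\le\frac{2(\sigma-1)}{(\sigma+1)^2}\le\frac14$. Consequently
\[ \kp_{13}^{-1}+\kp_{23}^{-1}<\frac\rho3\le\frac{2\rho}{c+1}~. \]
This says that the lower bound for $Q_1$ is positive definite in $(q_2,\xi)$. If $Q_1=0$, then $t=\bt=0$. The term with $\kp_{23}$, or the corresponding tie condition, then gives $\af=0$. Hence $Q_1$ is positive definite.

The form $Q_2$ is obtained from $Q_1$ by exchanging the indices $1$ and $2$ and replacing $(\af,\bt)$ by $(-\bt,-\af)$. So it is positive definite as well.

\textit{Step 4: group 3 without ties}. Here
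\begin{align} \label{Q3}
\begin{split}
Q_3&=2(c+1)(\Pi t^2+\af\bt)+s_1\af^2+s_2\bt^2\\
&\quad+\kp_{13}\big(\bt-2(v+w)t\big)^2+\kp_{23}\big(\af-2(u+w)t\big)^2~.
\end{split}
\end{align}
Assume that $D=(u-w)(v-w)=c-(c-2)w^2$ is positive. By \eqref{basic}, the matrix of $Q_3$ in the variables $(\af,\bt,t)$ is
\[
\begin{bmatrix}
\dfrac{2v(u+w)}{u(v-w)} & c+1 & -\Pi\,\dfrac{1+vw}{v-w}\\[3mm]
c+1 & \dfrac{2u(v+w)}{v(u-w)} & -\Pi\,\dfrac{1+uw}{u-w}\\[3mm]
-\Pi\,\dfrac{1+vw}{v-w} & -\Pi\,\dfrac{1+uw}{u-w} & \dfrac{2\Pi^2(c-1)(c-w^2)}{c\,D}
\end{bmatrix}~.
\]
Its first entry is positive. Its leading minors of sizes $2$ and $3$ are symmetric in $u$ and $v$. Substituting $uv=c$ and $u+v=(c-1)w$, they become
\begin{align*}
m_2&=\frac{c-1}{D}\Big((c^2+c+2)w^2-c(c+3)\Big)~,\\
m_3&=\frac{2\Pi^2}{D}\Big((3c^2+5c-4)w^2-c(c+3)(c-2)\Big)~.
\end{align*}
The second identity in \eqref{basic} turns these into
\begin{align*}
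m_2&=\frac{c(5-c)(c+1)^2+(c^2+c+2)(u-v)^2}{(c-1)D}~,\\
m_3&=2\Pi^2\,\frac{c(5-c)(c+1)(c^2+3c-2)+(3c^2+5c-4)(u-v)^2}{(c-1)^2D}~.
\end{align*}
Thus $Q_3$ is positive definite unless $c=5$ and $u=v$. In that case $(u,v,w)=(\sqrt5,\sqrt5,\frac{\sqrt5}2)$, and
\[ Q_3=6(\af+\bt)^2-21\,q_1(\af+\bt)+54\,q_1^2~. \]
This is non-negative, and vanishes only if $t=0$ and $\bt=-\af$. Together with Steps 2 and 3, this gives \eqref{h_LO}.

\textit{Step 5: group 3 with a tie}. By symmetry, let $v=w$. Then $u=(c-2)w$, $uw=c$ and $\af=2(u+w)t$. Put $\xi=\bt-2(v+w)t$. From \eqref{Q3},
\[ Q_3\ge2(c+1)\big(5\Pi t^2+2(u+w)\,t\xi\big)+\kp_{13}\,\xi^2~. \]
If also $u=w$, then $\xi=0$ and $Q_3$ is positive definite. Otherwise the right hand side is positive definite, because
\[ \kp_{13}=\frac{c^2-1}{2(c-3)}>\frac{c^2-1}5=\frac{2(c+1)(u+w)^2}{5\Pi}~. \qedhere \]
\end{proof}

\subsection{Classification of Cones}

\begin{thm} \label{thm_cone}
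Let $f$ satisfy the hypotheses of Theorem A and be homogeneous of degree one. Then $f$ is linear, or $f=f_{\LO}\circ O$ for some $O\in\mathrm O(4)$.
\end{thm}

\begin{proof}
The graph is real analytic away from the origin. The function $F$ in \eqref{F_coass} is homogeneous of degree zero, so it attains its maximum at some point $p\ne0$.

\textit{Step 1: $F$ is constant}. By connectedness, it suffices to show that $F$ is constant near any such $p$.

Suppose first that the singular values at $p$ are not $(\sqrt5,\sqrt5,\frac{\sqrt5}2)$. For $K>0$, let $Q^K$ be the form obtained from $Q$ by replacing each $\kp_{a3}$ by $\min\{\kp_{a3},K\}$ and adding $K|\sum_aF_ah_{aa}|^2$. By Proposition \ref{prop_Q}, $Q$ is positive definite on the critical tensors. Hence, for large $K$, the form $Q^K$ at $p$ is positive definite on all tensors satisfying \eqref{rel_coass}. Its coefficients are continuous in the ordered singular values, so the same holds near $p$. By Lemma \ref{lem_Lap}, any $\phi$ touching $F$ from above near $p$ satisfies $\Delta\phi+K|\dd\phi|^2\ge0$.

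In the remaining case there is no tie near $p$. So $F$ is smooth there, and the coefficients of $Q$ are bounded. Since $(u,v,-w)$ is not parallel to $(1,1,1)$, the tensor $h$ differs from a critical one by a tensor of size $O(|\dd F|)$. Also, $h$ is bounded near $p$. Proposition \ref{prop_Q} therefore gives $\Delta F=Q(h)\ge-C|\dd F|$.

In both cases the strong maximum principle applies.

\textit{Step 2: the equality case}. Apply Lemma \ref{lem_Lap} with $\phi$ constant. At every point, $h$ is critical and $Q(h)\le0$. Suppose that $f$ is not linear. By analyticity, $h\ne0$ on a dense open set. On this set the singular values are $(\sqrt5,\sqrt5,\frac{\sqrt5}2)$, and $h$ has the form \eqref{h_LO}.

The radial direction of a cone lies in the kernel of $h$, and the kernel of \eqref{h_LO} is $\BR e_3$. So, in the adapted coordinates, $\bx$ is parallel to $\pl_{x^3}$, and $f(\bx)=\dd f(\bx)$ is parallel to $\pl_{y^3}$. Thus $|f|=\frac{\sqrt5}2$ on $S^3$, and the differential of $f|_{S^3}$ has singular values $0,\sqrt5,\sqrt5$.

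Next, $h_{aii}$ is a positive multiple of $\pl_i^2f^a$, and $h_{1ii}=h_{2ii}=0$ for every $i$. Hence the Euclidean Laplacian of $f$ is parallel to $f$, and so is $\Delta_{S^3}f$. Since $|f|$ is constant on $S^3$,
\[ \Delta_{S^3}f=-\frac{|\nabla_{S^3}f|^2}{|f|^2}\,f=-8f~. \]
By continuity, these conclusions about $f|_{S^3}$ hold on all of $S^3$.

\textit{Step 3: the Hopf map}. By Step 2, $n=f/|f|:S^3\to S^2$ is a submersion whose components are quadratic forms. In particular it is onto, and its fibers are curves. For a unit vector $\zeta\in\BR^3$, write $\ip{\zeta}{n(\bx)}=\ip{P_\zeta\bx}{\bx}$ with $P_\zeta$ symmetric. On $S^3$ this function has maximum $1$ and minimum $-1$, and each is attained along a curve. So the eigenvalues of $P_\zeta$ are $1,1,-1,-1$, and $P_\zeta^2=\mathbf I$.

By polarization, the matrices $P_1,P_2,P_3$ belonging to the standard basis are anticommuting symmetric involutions. In a suitable orthonormal basis of $\BR^4$ they are therefore
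\[ \begin{bmatrix}\mathbf I&0\\0&-\mathbf I\end{bmatrix},\qquad \begin{bmatrix}0&\mathbf I\\ \mathbf I&0\end{bmatrix},\qquad \begin{bmatrix}0&J\\-J&0\end{bmatrix},\qquad\text{where } J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}. \]
The three quadratic forms in \eqref{LOmap} have the same normal form. Hence $f=f_{\LO}\circ O$.
\end{proof}

\subsection{A Degree Obstruction and the Proofs of Theorems A and B}

Let $f$ be a map to $\BR^3$ that is $C^1$ near $S^3\subset\BR^4$, with $\dd f$ of rank three there. The vector field
\[ V_f=\big(*(\dd f^1\wedge\dd f^2\wedge\dd f^3)\big)^\sharp \]
has no zeros on $S^3$ and spans $\ker\dd f$. Let $\deg f$ be the degree of $V_f/|V_f|:S^3\to S^3$. It is unchanged by $C^1$-small perturbations.

For $f=f_{\LO}\circ O$, we have $|f(\bx)|=\frac{\sqrt5}2|\bx|$, so $V_f$ is tangent to $S^3$. A unit tangent field is homotopic to the identity map. Hence
\begin{align} \label{deg_LO}
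\deg(f_{\LO}\circ O)=1~.
\end{align}

\begin{prop} \label{prop_degree}
Let $f:\BR^4\to\BR^3$ be smooth, with coassociative graph and bounded gradient. If a blow-down $f_\infty$ of $f$ is outer, then $\deg f_\infty=0$. In particular, no blow-down of $f$ has the form $f_{\LO}\circ O$.
\end{prop}

\begin{proof}
The maps $f_R(\bx)=f(R\bx)/R$ converge to $f_\infty$ smoothly near $S^3$, along some sequence $R\to\infty$. So $f$ is outer at some point. As $\BR^4$ is connected, it is outer everywhere. Then $\dd f$ has rank three everywhere, and $V_{f_R}/|V_{f_R}|$ extends over the unit ball. Therefore $\deg f_R=0$, and hence $\deg f_\infty=0$. The last assertion follows from \eqref{deg_LO}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $f$ is not affine. Then a blow-down of $f$ is not linear. By Theorem \ref{thm_cone}, it has the form $f_{\LO}\circ O'$. By Proposition \ref{prop_degree}, $f$ fails to be smooth at some point $\bx_0$.

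A blow-up at $\bx_0$ is not linear, so by Theorem \ref{thm_cone} it has the form $f_{\LO}\circ O$. The two cones are congruent, and thus have the same density. By Section \ref{sec_cones}(ii), the graph of $f$ is a cone with vertex over $\bx_0$. It therefore coincides with a translate of its blow-up.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that no such $\vep_0$ exists. Then there are smooth non-affine solutions $f_j$ satisfying the hypothesis with $5+\frac1j$ in place of $5+\vep_0$. By \eqref{basic}, each $f_j$ has bounded gradient. Let $g_j$ be a blow-down of $f_j$. It is outer and not linear, and it satisfies $\ld_i\ld_k\le5+\frac1j$ for $i\ne k$. In particular, the $g_j$ are uniformly Lipschitz. By Proposition \ref{prop_degree}, $\deg g_j=0$.

A subsequence of the $g_j$ converges to a homogeneous solution $g$, smoothly away from the origin. This limit satisfies the hypotheses of Theorem \ref{thm_cone}. If $g$ were linear, the convergence would be smooth near the origin as well. Then $g_j$ would be smooth and homogeneous, hence linear, for large $j$. This is not the case.

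So $g=f_{\LO}\circ O$. By \eqref{deg_LO}, $\deg g_j=\deg g=1$ for large $j$, a contradiction.
\end{proof}

\section{Bernstein Theorem for Cayley Graphs} \label{sec_Cayley}

\begin{proof}[Proof of Theorem C]
We may assume that $\vep<\frac\pi6$. Since $2\ta_a=\sum_{b\ne a}(\ta_a+\ta_b)-\pi$, all angles lie in $[\frac32\vep,\frac\pi2-\frac32\vep]$. So Section \ref{sec_Lap} applies. By Section \ref{sec_cones}, it suffices to show that a homogeneous solution is linear.

\textit{Step 1: the first test function}. Let $F$ be the sum of the two largest angles. At a given point, call the indices of these angles $I=\{1,2\}$, and let $J=\{0,3\}$. From \eqref{rel_Cayley} we use only the trace identity and the fact that $A_{ab}=\pm A_{a'b'}$ for complementary pairs. So the labeling is harmless.

Put $\gamma=F-\frac\pi2\in[0,\frac\pi6-\vep]$. The angle sums of complementary pairs add up to $\pi$. Hence the terms $|A_{ab}|^2$ with $a\in I$ and $b\in J$ cancel in \eqref{Q_general}, and
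\[ Q=\Sigma-\tan\gamma\,|A_{12}|^2~,\qquad \Sigma=\frac12\sum_{a\in I,\,b\in J}\cot(\ta_a-\ta_b)\,|S_{ab}|^2~. \]
The four differences $\ta_a-\ta_b$ are non-negative. They form two pairs, each with sum $2\gamma<\frac\pi2$. Therefore
\begin{align} \label{tan_sum}
\sum_{a\in I,\,b\in J}\tan(\ta_a-\ta_b)\le2\tan2\gamma~.
\end{align}

\textit{Step 2: two linear identities}. Fix an index $l$. Let $\{k,l\}$ be whichever of $I$ and $J$ contains $l$, and let $\{i,j\}$ be the other pair. Minimality and \eqref{rel_Cayley} give $\sum_aA_{ka}(e_a)=0$. Together with the symmetry of $h_{aik}$ in its last two indices, this yields
\begin{align*}
S_{ki}(e_i)+S_{kj}(e_j)&=2(h_{iik}+h_{jjk})-A_{kl}(e_l)~,\\
S_{il}(e_j)-S_{jl}(e_i)&=A_{ij}(e_l)~.
\end{align*}
Suppose that $\phi$ touches $F$ from above. Then $h_{iik}+h_{jjk}=\pm\dd\phi(e_k)$. So a signed sum of the four terms on the left equals $2\big(A_{12}(e_l)\pm\dd\phi(e_k)\big)$.

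These four terms come from the four different forms $S_{ab}$ with $a\in I$ and $b\in J$. As $l$ varies, every component of these forms occurs exactly once. The Cauchy--Schwarz inequality and \eqref{tan_sum} now give
\begin{align} \label{Sigma_bound}
\Sigma\ge\cot\big(\tfrac\pi3-2\vep\big)\sum_l\big(A_{12}(e_l)\pm\dd\phi(e_k)\big)^2~.
\end{align}
This remains true with ties, because the corresponding $S_{ab}$ vanish.

Since $\tan\gamma<\frac1{\sqrt3}<\cot(\frac\pi3-2\vep)$, there are $\delta,C>0$, depending only on $\vep$, such that
\[ \Delta\phi\ge\delta\,\Sigma-C|\dd\phi|^2~. \]
By the strong maximum principle, $F$ is constant. Taking $\phi$ constant gives $\Sigma=0$. With \eqref{Sigma_bound}, we conclude that at every point
\begin{align} \label{vanishing}
S_{ab}=0\quad(a\in I,\ b\in J)~,\qquad A_{12}=A_{03}=0~.
\end{align}

\textit{Step 3: the second test function}. Let $a\in I$ and $b\in J$. If $k\in I$, then $h_{abk}=h_{akb}$. If $k\in J$, then $h_{abk}=-h_{bka}$ by \eqref{vanishing}. Hence
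\begin{align} \label{cross}
\sum_{a\in I,\,b\in J}|h_{ab}|^2\le\sum_{a,k\in I}|h_{ak}|^2+\sum_{b,k\in J}|h_{bk}|^2=:E~.
\end{align}
By \eqref{vanishing}, $E=\sum_a|h_{aa}|^2+\frac12|S_{12}|^2+\frac12|S_{03}|^2$.

Consider the smooth function $G=\frac12\sum_a(\ta_a-\frac\pi4)^2$, and put $\gamma_{ab}=\ta_a+\ta_b-\frac\pi2$. By Lemma \ref{lem_Lap},
\[ \Delta G=\sum_a|h_{aa}|^2+\frac12\sum_{a<b}\Big((\ta_a-\ta_b)\cot(\ta_a-\ta_b)\,|S_{ab}|^2-\gamma_{ab}\tan\gamma_{ab}\,|A_{ab}|^2\Big)~. \]
Each difference $\ta_a-\ta_b$ is a difference of two of the $\gamma$'s, so $|\ta_a-\ta_b|\le\frac\pi3$. It follows that
\[ (\ta_a-\ta_b)\cot(\ta_a-\ta_b)\ge\mu:=\frac{\pi}{3\sqrt3}~,\qquad 2\gamma_{ab}\tan\gamma_{ab}\le\mu'~, \]
where $\mu'<\mu<1$ and $\mu'$ depends only on $\vep$. For $a\in I$ and $b\in J$ we have $A_{ab}=2h_{ab}$. So \eqref{vanishing} and \eqref{cross} give
\[ \Delta G\ge\mu E-\mu'\sum_{a\in I,\,b\in J}|h_{ab}|^2\ge(\mu-\mu')\,E~. \]
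As $G$ is homogeneous of degree zero, it is constant by the maximum principle. Therefore $E=0$. By \eqref{vanishing} and \eqref{cross}, $h=0$, and $f$ is linear.
\end{proof}

\end{document}
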